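# The exact range of optimality of the max test for detecting sparse signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Fithian showed that the max test attains the optimal detection boundary in the sparse Gaussian sequence model when the non-null means come from a scale family whose log-tail is regularly varying with index at most 2. We determine when the max test is optimal for every scale family and every sparsity exponent $\beta\in(0,1)$, with no regularity assumption. Each signal distribution $G$ has an explicit threshold $\beta_G\in[0,3/4]$, and the max test is optimal at all scales if and only if $\beta>\beta_G$. Optimality holds on the detection boundary itself, with an explicit power bound. For a tail $\exp(-x^\gamma)$ the threshold is $\max\{1/2,\,3/4-1/(2\gamma)\}$. For Student's $t_\nu$ with $\nu\le4$ it is $0$, and the max test is asymptotically most powerful at every sparsity level. We also give a test that attains the critical sparsity level for arbitrary signal distributions, including in the dense regime.

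## 1 Introduction

### 1.1 Sparse signal detection

We observe independent $X_i\sim N(\mu_i,1)$, $i=1,\dots,n$, and test whether every $\mu_i$ is zero. The *max test* rejects when $\max_i|X_i|$ exceeds its null $1-\alpha$ quantile. We compare it with the likelihood ratio test (LRT) that knows the alternative

$$\mu_i\overset{iid}{\sim}(1-\pi_n)\delta_0+\pi_nG_n,\qquad \pi_n=n^{-\beta+o(1)},\quad 0<\beta<1. \tag{1}$$

Our main interest is in scale families, where $G_n$ is the law of $\sigma_n\theta$ for $\theta\sim G\neq\delta_0$. Write $Q(x)=-\log P(|\theta|\ge x)$.

Theorem 1 of Li and Fithian (2020) concerns sequences $G_n$ with a critical sparsity level $\beta^*>1/2$ and uniformly convergent tail exponents. It states that the max test is consistent for all $\beta<\beta^*$ if either $\beta^*>3/4$, or $G_n$ is a scale family and $Q$ is regularly varying with index at most 2. A counterexample of theirs shows that regular variation cannot simply be dropped. The theorem does not cover lighter or irregular tails when $\beta^*\le3/4$, the dense regime $\beta\le1/2$, or the boundary $\beta=\beta^*$.

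We give a necessary and sufficient condition that covers all of these cases. We call the max test optimal at $\beta$ if, for all $\pi_n$ as in (1) and all $\sigma_n$, it is consistent whenever any test is. This is stronger than attaining the critical sparsity level, because it allows no loss of logarithmic factors. Table 1 gives examples.

| Signal distribution | Range in Li and Fithian | Exact range (Theorem 1) | Most powerful at all scales in that range (Theorem 2) |
|---|---|---|---|
| Bounded support | $\beta>3/4$ | $\beta>3/4$ | no |
| Tail $e^{-x^\gamma}$, $\gamma>2$ | $\beta>3/4$ | $\beta>\frac34-\frac1{2\gamma}$ | no |
| Tail $e^{-x^\gamma}$, $0<\gamma\le2$ | $\beta>1/2$ | $\beta>1/2$ | no |
| Lognormal | $\beta>1/2$ | $\beta>1/2$ | yes |
| $t_\nu$, $\nu>4$ | $\beta>1/2$ | $\beta>\frac{\nu-4}{2\nu-4}$ | yes |
| $t_\nu$, $\nu\le4$ | $\beta>1/2$ | all $\beta$ | yes |
| Mass $e^{-3^j}$ at $3^j$ (their counterexample) | $\beta>3/4$ | $\beta>5/8$ | no |

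*Table 1. Sparsity levels at which the max test is optimal.*

Li and Fithian also asked for a test that attains the critical sparsity level under the general model (1) in the dense regime, and they proposed a hybrid of the max and $\chi^2$ tests on numerical grounds. Theorem 3 answers their question. It also shows that under their tail assumption the hybrid attains the critical level, once a test of the mean is added for asymmetric $G$.

### 1.2 Related work

For equal non-null means, the detection boundary is due to Ingster (1997), and Donoho and Jin (2004) compared it with the boundary of the max test. Cai, Jeng and Jin (2011) treated Gaussian non-null means in both the sparse and dense regimes. Cai and Wu (2014) gave a variational formula for the critical sparsity level of general sparse mixtures, under convergence assumptions that Ditzhaus (2019) and Kotekal (2021) relaxed. Ditzhaus and Janssen (2018) studied the LRT and higher criticism on the boundary. The max test has also been analyzed under non-Gaussian noise (Arias-Castro and Ying, 2019) and for log-chisquared $p$-values (Kipnis, 2021). We know of no characterization of the signal distributions for which it is optimal.

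We borrow three ideas. The exponent $R_n$ below is a finite-$n$ form of Cai and Wu's formula. Comparing tests by the location of the maximum in such a formula is the strategy of Li and Fithian. Truncating a second moment at the sample maximum goes back to Ingster. The new ingredients are the indices that define $\beta_G$, the converse construction, and a bound on the power of every test in terms of that of the max test.

## 2 Main results

### 2.1 The critical sparsity level

Fix $\alpha\in(0,1)$. A level-$\alpha$ test is *consistent* if its power tends to 1, and *powerless* if its power is at most $\alpha+o(1)$. The index $n$ may run over any infinite set of integers. In particular, our counterexamples live on subsequences, as does that of Li and Fithian.

Let $\mu\sim G_n$ and $Z\sim N(0,1)$ be independent. Put $L=\log n$, $b=\sqrt{2L}$ and $\tau=-\log(1-\alpha)$, and let $c$ be the critical value of the max test. The expected number of non-null observations beyond $c$ is

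$$\Lambda_n=n\pi_nP(|\mu+Z|>c).$$

If all non-null means equal $ub$ with $u>0$, the max test and the LRT succeed up to the respective sparsity exponents

$$\psi(u)=1-(1-u)_+^2,\qquad \rho(u)=\psi(u)+2(\tfrac12-u)_+^2 .$$

These agree for $u\ge1/2$, while $\rho(u)=1/2+u^2$ for $u\le1/2$. For general $G_n$, put $f_n(u)=-\log_nP(|\mu|\ge ub)$ and

$$M_n=\max_{0\le u\le1}\{\psi(u)-f_n(u)\},\qquad R_n(\kappa)=\max_{1/b\le u\le\kappa}\{\rho(u)-f_n(u)\},\qquad R_n=R_n(1).$$

The maxima are attained because $f_n$ is lower semicontinuous. Allowing $u>1$ changes neither $M_n$ nor $R_n$. Small signals enter through

$$S(Y)=\big|E[Y;|Y|<1]\big|+E[Y^2\wedge1],\qquad D_n=\tfrac12+\log_nS(\mu).$$

Since $P(|\mu|\ge1)\le S(\mu)\le2$ and $\rho(u)\le1/2+u^2$,

$$D_n\le\tfrac12+o(1),\qquad \rho(u)-f_n(u)\le D_n+u^2\quad(u\ge1/b). \tag{2}$$

The *mean test* rejects for large $|\sum_iX_i|$, and the $\chi^2$ test rejects for large $\sum_iX_i^2$. Higher criticism (HC) rejects for large $\sup_{0<p\le1/2}\sqrt n(\hat F(p)-p)/\sqrt{p(1-p)}$, where $\hat F$ is the empirical distribution of the two-sided $p$-values. We combine tests by splitting $\alpha$ equally among them.

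**Proposition 1.** *Let $G_n$ be arbitrary.*

*(a) The max test has power $1-(1-\alpha)e^{-\Lambda_n}+o(1)$, and $\Lambda_n=n^{M_n-\beta+o(1)}$.*

*(b) If $\limsup\max\{R_n,D_n\}<\beta$, the total variation distance between the hypotheses tends to 0.*

*(c) If $\liminf D_n>\beta$, the combination of the mean and $\chi^2$ tests is consistent. If $\liminf\max\{R_n,D_n\}>\beta$, their combination with HC is consistent.*

The *critical sparsity level* $\beta^*$ is the value below which the total variation distance tends to 1 and above which it tends to 0. By Proposition 1, $\beta^*=\lim\max\{R_n,D_n,0\}$, and $\beta^*$ exists exactly when this limit does.

### 2.2 Optimality of the max test

For $G$ with unbounded support, and with $1/0=\infty$, define

$$q(u)=\lim_{\varepsilon\downarrow0}\ \liminf_{x\to\infty}\ \sup_{t\ge1+\varepsilon}\frac{\rho(tu)-\rho(u)}{Q(tx)/Q(x)-1}\qquad(0<u<1),$$

$$\gamma=\lim_{\varepsilon\downarrow0}\ \limsup_{x\to\infty}\ \inf_{1+\varepsilon\le t\le2}\frac{2\{Q(tx)/Q(x)-1\}}{(t-1)(3-t)},\qquad \omega=\limsup_{x\to\infty}\frac{Q(x)}{-\log S(\theta/x)}\in[1,\infty].$$

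The limits in $\varepsilon$ exist by monotonicity. For bounded $G$, or when no scale structure is assumed, set $q\equiv0$ and $\gamma=\omega=\infty$. The threshold is

$$\beta_G=\max\Big\{0,\ \ \sup_{0<u\le1/2}\{\rho(u)-q(u)\},\ \ \frac12-\frac1{2(\omega-1)}\Big\}. \tag{3}$$

Corollary 1 shows that only $\gamma$ matters in the sparse regime, and that $\gamma$ extends the index of regular variation to all distributions.

**Theorem 1.** *Let $G\ne\delta_0$ be any distribution and let $0<\beta<1$. The following are equivalent.*

*(i) $\beta>\beta_G$.*

*(ii) For all $\pi_n=n^{-\beta+o(1)}$ and $\sigma_n>0$, the max test is consistent whenever some level-$\alpha$ test is.*

*(iii) For all such $\pi_n$ and $\sigma_n$, the max test is powerless only if every level-$\alpha$ test is.*

*If these hold, then $a=\sqrt{(1-\beta)/(1+2/\gamma)}$ is less than $1/2$, and whenever $\Lambda_n\to\Lambda<\infty$,*

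$$\limsup_n\frac{\text{Type II error of the max test}}{\text{Type II error of the LRT}}\le\left(1+\sqrt{\frac{e^s-1}{1-\alpha}}\right)^2,\qquad s=\frac{2a^2\Lambda^2}{(1-2a)\tau}. \tag{4}$$

*For $\beta>3/4$, statements (ii), (iii) and (4) hold for arbitrary sequences $G_n$, with $a=\sqrt{1-\beta}$.*

If the LRT has limiting power at least $p\in(\alpha,1)$, then (4) bounds $\Lambda$ below by a positive constant. Since $\Lambda_n$ is proportional to $\pi_n$, the max test reaches power $p$ with at most $K$ times as many signals, where $K$ depends only on $\alpha$, $p$ and $a$.

**Corollary 1.** *(a) For every $G$,*

$$\max\{\beta_G,\tfrac12\}=\max\Big\{\frac12,\ \frac34-\frac1{2\gamma}\Big\}.$$

*Thus the max test is optimal at every $\beta>1/2$ if and only if $\gamma\le2$. If all moments of $G$ are finite, then $\beta_G$ itself equals the right side.*

*(b) If $Q$ is regularly varying, then $\gamma$ is its index. Moreover, $\gamma=0$ if and only if $Q$ is slowly varying.*

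*(c) Suppose $Q(x)\sim\nu\log x$ with $0<\nu<\infty$. Let $k=1$ if $\nu>1$ and $E\theta\ne0$, and let $k=2$ otherwise. Then $\beta_G=0$ if $\nu\le2k$, and $\beta_G=(\nu-2k)/(2\nu-2k)$ if $\nu>2k$.*

The next statement contains both cases of Li and Fithian's theorem, without its convergence assumption.

**Corollary 2.** *If $\beta^*$ exists, $\beta^*>1/2$ and $\beta^*\ge3/4-1/(2\gamma)$, then the max test is consistent for all $\beta<\beta^*$.*

### 2.3 Proving Theorem 1 by locating the informative signals

The proof rests on three lemmas, proved in Section 5. The first says that when $\beta>\beta_G$ and the max test is not consistent, signals below $\kappa b$ are negligible for some $\kappa>1/2$.

**Lemma 1.** *Suppose $\beta>\beta_G$, or $G_n$ is arbitrary and $\beta>3/4$. Then $a<1/2$. If $\Lambda_n$ is bounded and $1/2<\kappa<1-a$, then*

$$\limsup\max\{R_n(\kappa),D_n\}<\beta. \tag{5}$$

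The second says that the information in the remaining signals is controlled by $\Lambda_n$.

**Lemma 2.** *Let $G_n$ be arbitrary. Suppose $\Lambda_n\to\Lambda<\infty$ and (5) holds for some $\kappa\in(1/2,1)$. Then every level-$\alpha$ test has Type II error at least*

$$(1-\alpha)e^{-\Lambda}\left(1+\sqrt{\frac{e^{s_\kappa}-1}{1-\alpha}}\right)^{-2}-o(1),\qquad s_\kappa=\frac{2(1-\kappa)^2\Lambda^2}{(2\kappa-1)\tau}.$$

*If $\Lambda=0$, the total variation distance tends to 0.*

The third provides the converse.

**Lemma 3.** *If $0<\beta<\beta_G$, there are scales $\sigma_n$, along an infinite set of $n$, with $\limsup M_n<\beta<\liminf\max\{R_n,D_n\}$.*

*Proof of Theorem 1.* Assume (i), or that $G_n$ is arbitrary and $\beta>3/4$. Lemmas 1 and 2 and Proposition 1(a) give (4) on letting $\kappa\uparrow1-a$. If the max test is not consistent, then $\Lambda_n$ has a finite limit along a subsequence, and by (4) the LRT is not consistent. If the max test is powerless, then $\Lambda=s=0$, and by (4) the LRT is powerless. This proves (ii) and (iii).

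If $\beta<\beta_G$, Lemma 3 and Proposition 1 give a sequence with $\pi_n=n^{-\beta}$ on which the max test is powerless and the LRT is consistent. So (ii) and (iii) both fail. If $\beta=\beta_G$, take $\beta_j\uparrow\beta$ strictly from below. From the sequence for $\beta_j$, select an index $n_j>n_{j-1}$ at which the two powers are at most $\alpha+1/j$ and at least $1-1/j$. Then $\pi_{n_j}=n_j^{-\beta+o(1)}$, and (ii) and (iii) fail again. ∎

### 2.4 Power analysis for slowly varying tails

Call the max test *asymptotically most powerful* if its power differs from that of the LRT by $o(1)$.

**Theorem 2.** *The max test is asymptotically most powerful for all $\pi_n=n^{-\beta+o(1)}$ and $\sigma_n>0$ if and only if $\beta>\beta_G$, $G$ has unbounded support and $Q$ is slowly varying.*

For polynomial tails and $\beta>1/2$, Li and Fithian computed the limiting power of the max test at the critical scale. Theorem 2 shows that no test can exceed that power.

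### 2.5 Hybrid tests and the dense regime

**Theorem 3.** *Suppose $\beta^*\in(0,1]$ exists, and let $\beta<\beta^*$.*

*(a) For arbitrary $G_n$, the combination of the mean, $\chi^2$ and HC tests is consistent.*

*(b) Let $G_n$ be a scale family. Suppose either that $\gamma=0$, or that $\gamma\le2$ and all moments of $G$ are finite. Then the combination of the mean, $\chi^2$ and max tests is consistent. For symmetric $G$, the mean test may be omitted.*

Part (b) covers every $Q$ that is regularly varying with index at most 2, since a positive index makes all moments finite.

## 3 Examples

The first six rows of Table 1 follow from Corollary 1 and Theorem 2. For the last row, fix $B>1$ and let $P(\theta=B^j)=Ce^{-B^j}$ for $j\ge1$, with any remaining mass at 0. Then $Q(x)=B^j+O(1)$ on $(B^{j-1},B^j]$.

The infimum defining $\gamma$ vanishes unless $x$ lies within a factor $1+\varepsilon$ below an atom. For such $x$, the ratio $Q(tx)/Q(x)$ is asymptotically a step function with values $B,B^2,\dots$, whose first step ends at $t=B+O(\varepsilon)$. Since $(t-1)(3-t)$ increases on $[1,2]$, the infimum is approached at the right end of a step or at $t=2$. Comparing these points, the minimum is at $t=\min\{B,2\}$ as $\varepsilon\downarrow0$. Hence

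$$\gamma=\frac2{3-B}\quad(B\le2),\qquad\gamma=2(B-1)\quad(B\ge2).$$

None of these tails is regularly varying. The max test is nevertheless optimal throughout the sparse regime exactly when $B\le2$. For $B=3$ we get $\gamma=4$ and $\beta_G=5/8$.

## 4 Discussion

For a given $G$, there is no range of $\beta$ in which the max test's worst loss over scales is logarithmic. Above $\beta_G$ it needs only a constant factor more signals than the LRT. Below $\beta_G$, Lemma 3 gives scales at which it needs polynomially more.

At $\beta=\beta_G$, our counterexample uses the $o(1)$ in the exponent of $\pi_n$. We do not decide whether (ii) holds for the single sequence $\pi_n=n^{-\beta_G}$, although Corollary 2 settles attainment of the critical level there when $\beta_G>1/2$. Theorem 3 concerns exponents only. All of our results assume independent Gaussian noise.

## 5 Proofs of main results

Write $\phi$ and $\bar\Phi$ for the standard normal density and survival function. The hazard rate $r=\phi/\bar\Phi$ is increasing, with $x\le r(x)\le x+1$ for $x\ge0$. Also $n\bar\Phi(c)\to\tau/2$, $c/b\to1$, and $c<b$ for large $n$.

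For $\chi\in\{\psi,\rho\}$ and a closed interval $J\subset[0,\infty)$,

$$E\big[n^{\chi(|\mu|/b)};\ |\mu|/b\in J\big]\le e^2(L+2)\,n^{\max_{u\in J}\{\chi(u)-f_n(u)\}}. \tag{6}$$

To see this, cut $J$ into at most $L+2$ intervals, each of length at most $1/L$ or contained in $[1,\infty)$. On each of them $\chi$ varies by at most $2/L$.

### 5.1 Proof of Lemma 2

Let $g_\mu(x)=e^{\mu x-\mu^2/2}$, $h_\mu=g_\mu1_{[-c,c]}$ and $h=Eh_\mu$, where the expectation is over $\mu$. Norms and variances of these functions are taken under $N(0,1)$. We first show that

$$\limsup n\pi_n^2\operatorname{Var}h\le s_\kappa. \tag{7}$$

By Minkowski's inequality, we may bound the standard deviation of $h$ separately over three ranges of $\mu$.

*Range $|\mu|<1$.* Since $\operatorname{Cov}(g_\mu,g_{\mu'})=e^{\mu\mu'}-1$,

$$\operatorname{Var}E[g_\mu;|\mu|<1]=\sum_{j\ge1}\frac{E[\mu^j;|\mu|<1]^2}{j!}\le S(\mu)^2.$$

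Also $\|g_\mu-h_\mu\|^2\le2e\bar\Phi(c-2)=n^{-1+o(1)}$ in this range. Its contribution to $\sqrt n\pi_n\operatorname{sd}(h)$ is therefore at most $\pi_nn^{D_n}+\pi_nn^{o(1)}\to0$.

*Range $1\le|\mu|\le\kappa b$.* Completing the square gives

$$\|h_\mu\|^2\le e^{\mu^2}\bar\Phi(2|\mu|-c). \tag{8}$$

With $u=|\mu|/b$, this yields $\sqrt n\|h_\mu\|\le n^{1/2+u^2-(2u-1)_+^2/2}=n^{\rho(u)}$. By (6), the contribution is at most $\pi_nn^{R_n(\kappa)+o(1)}\to0$.

*Range $|\mu|>\kappa b$.* Here $2|\mu|-c\ge(2\kappa-1)c$ and $r(c-|\mu|)\le(1-\kappa)c+1$. Using (8) and the identity $e^{\mu^2}\phi(2|\mu|-c)=\phi(c-|\mu|)^2/\phi(c)$, we get

$$\|h_\mu\|^2\le\frac{\phi(c-|\mu|)^2}{(2\kappa-1)c\,\phi(c)}\le\frac{\{(1-\kappa)c+1\}^2}{(2\kappa-1)c\,\phi(c)}\,\bar\Phi(c-|\mu|)^2 .$$

Now $n\pi_nE\bar\Phi(c-|\mu|)\le\Lambda_n$, and $n\phi(c)/c\to\tau/2$. So the contribution is at most

$$\frac{\Lambda_n(1-\kappa+1/c)}{\sqrt{(2\kappa-1)n\phi(c)/c}}\longrightarrow\sqrt{s_\kappa}.$$

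This proves (7).

Put $\epsilon=\Lambda_n/n$, and let $\tilde P$ be the law of $n$ independent draws from the probability density $\tilde p=(1-\pi_n+\pi_nh)\phi/(1-\epsilon)$. The alternative law $P_1$ satisfies $P_1\ge(1-\epsilon)^n\tilde P$, and $(1-\epsilon)^n\to e^{-\Lambda}$. Since $\tilde p\ge(1-\pi_n)\phi$,

$$\int\frac{(\phi-\tilde p)^2}{\tilde p}\le\frac{\pi_n^2\operatorname{Var}h}{(1-\pi_n)(1-\epsilon)^2}.$$

Let $P_0$ be the null law and let $V=\tilde E(dP_0/d\tilde P-1)^2$. By tensorization and (7), $\limsup V\le e^{s_\kappa}-1$.

Let $y$ be the acceptance probability of a level-$\alpha$ test under $\tilde P$. By Cauchy–Schwarz, $1-\alpha\le y+\sqrt{Vy}$. If $y\le1-\alpha$, dividing by $\sqrt{1-\alpha}$ gives

$$\sqrt{1-\alpha}\le\sqrt y\,\Big(1+\sqrt{V/(1-\alpha)}\Big),$$

and this inequality is trivial if $y>1-\alpha$. The Type II error is at least $(1-\epsilon)^ny$, which gives the stated bound. If $\Lambda=0$, then $V\to0$ and $(1-\epsilon)^n\to1$, so both $P_0$ and $P_1$ approach $\tilde P$ in total variation. ∎

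### 5.2 Proof of Proposition 1

(a) The Type II error is $\{1-2(1-\pi_n)\bar\Phi(c)-\Lambda_n/n\}^n$, which gives the power formula. Conditionally on $\mu$,

$$\bar\Phi(c-|\mu|)\le P(|\mu+Z|>c\mid\mu)\le2\bar\Phi(c-|\mu|),$$

and $n\bar\Phi(c-ub)=n^{\psi(u)+o(1)}$ uniformly in $u\ge0$. The upper bound on $\Lambda_n$ follows from (6). The lower bound follows by restricting to $|\mu|\ge ub$ for a maximizer $u$ in $M_n$.

(b) Since $M_n\le\max\{R_n,\psi(1/b)\}$, we have $\Lambda_n\to0$. Apply Lemma 2 with any $\kappa\in(1/2,1)$.

(c) Let $Y_i=\mu_i1\{|\mu_i|<1\}$ and $W_i=\mu_i^2\wedge1$. Both are bounded by 1, so

$$\Big|\sum\mu_i\Big|+2\sum\mu_i^2\ \ge\ \Big|\sum Y_i\Big|+\sum W_i\ =\ n\pi_nS(\mu)+O_P(\sqrt n).$$

If $\liminf D_n>\beta$, the left side divided by $\sqrt n$ tends to infinity in probability. Condition on the means. The mean test has power tending to 1 when $|\sum\mu_i|/\sqrt n\to\infty$. The $\chi^2$ test does when $\sum\mu_i^2/\sqrt n\to\infty$, because its statistic has mean $n+\sum\mu_i^2$ and variance $2n+4\sum\mu_i^2$. This proves the first claim. For symmetric $G_n$ we have $EY_i=0$, and $\sum\mu_i^2\ge\sum W_i$ shows that the $\chi^2$ test suffices.

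For the second claim, it remains to treat a subsequence on which $D_n\le\beta+\eta$ and $R_n\ge\beta+2\eta$, for some $\eta>0$. Let $u$ attain $R_n$. By (2), $u^2\ge\eta$. Put $y=\min\{2u,1\}$ and $p=2\bar\Phi(yb)\le n^{-y^2}$.

The number of $i$ with $|X_i|>yb$ is binomial, with mean $np+\Delta$, say. Every value of $\mu$ makes this event at least as likely as $\mu=0$ does, so

$$\Delta\ge n\pi_nn^{-f_n(u)}\{\bar\Phi((y-u)b)-p\}=n^{R_n-\beta+(1-y^2)/2+o(1)}.$$

Here we used $1-(y-u)^2-(1-y^2)/2=\rho(u)$, and the fact that $p$ is negligible in the braces because $u^2\ge\eta$. Thus $\Delta\ge n^\eta\max\{1,\sqrt{np}\}$ for large $n$. By Chebyshev's inequality, the HC statistic exceeds $n^\eta/2$ with probability tending to 1. Under the null it is $O_P(\sqrt{\log\log n})$ (Jaeschke, 1979), so HC is consistent. ∎

### 5.3 Proof of Lemma 1

The derivative $\rho'(v)=2\min\{v,(1-v)_+\}$ is nonnegative and 2-Lipschitz. For $0<u<1$, $w=\min\{u,1-u\}$ and $1\le t\le2$, it follows that

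$$\rho(tu)-\rho(u)\ge\int_0^{(t-1)w}2(w-v)\,dv=w^2(t-1)(3-t).$$

Equality holds when $u=1/2$, and $\rho(t/2)$ is constant for $t\ge2$. Therefore

$$q(u)\ge\frac{2\min\{u,1-u\}^2}{\gamma},\qquad q(\tfrac12)=\frac1{2\gamma}. \tag{9}$$

In particular, $\beta>\beta_G$ implies $\beta>3/4-1/(2\gamma)$, which is equivalent to $a<1/2$.

**Lemma 4.** *Suppose $u_n\to u\in(0,1)$, and both $R_n$ and $\rho(u_n)-f_n(u_n)$ converge to the same finite limit $R$. Then $R\le\rho(u)-q(u)$.*

*Proof.* We have $f_n(u_n)\to\rho(u)-R\ge0$, so the claim is trivial when $q\equiv0$. Otherwise $G$ has unbounded support. Put $x_n=u_nb/\sigma_n$, so that $f_n(tu_n)=Q(tx_n)/L$. Since $\rho(tu_n)-f_n(tu_n)\le R_n$,

$$\frac{Q(tx_n)-Q(x_n)}L\ge\rho(tu)-\rho(u)-o(1)\qquad\text{uniformly in }t\ge1.$$

Taking $t=2$ shows that $x_n\to\infty$. For fixed $\varepsilon>0$, the difference $\rho(tu)-\rho(u)$ is bounded away from 0 on $t\ge1+\varepsilon$. Hence

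$$\sup_{t\ge1+\varepsilon}\frac{\rho(tu)-\rho(u)}{Q(tx_n)/Q(x_n)-1}\le(1+o(1))\frac{Q(x_n)}L\longrightarrow\rho(u)-R.$$

Let $\varepsilon\downarrow0$. ∎

We return to Lemma 1. As $\Lambda_n$ is bounded, Proposition 1(a) gives $M_n\le\beta+o(1)$.

*Step 1: $\limsup D_n<\beta$.* For $\beta>1/2$ this follows from (2). So let $\beta\le1/2$, in which case $G$ has unbounded support. Suppose $D_n\ge\beta-o(1)$ along a subsequence.

For any $Y$ and $K\ge1$, we have $E[Y^2\wedge1]\le K^2E[(Y/K)^2\wedge1]$ and

$$\big|E[Y;|Y|<1]\big|\le\big|E[Y;|Y|<K]\big|+E[Y^2;|Y|<K].$$

Together these give $S(Y)\le2K^2S(Y/K)$. Take $Y=\mu$, $K=b$ and $x_n=b/\sigma_n$. Then

$$-\log S(\theta/x_n)\le(\tfrac12-\beta+o(1))L,\qquad Q(x_n)=Lf_n(1)\ge(1-M_n)L\ge(1-\beta-o(1))L.$$

Thus $x_n\to\infty$ and $\omega\ge(1-\beta)/(1/2-\beta)$. This says that $\beta\le1/2-1/(2(\omega-1))\le\beta_G$, a contradiction.

*Step 2: $\limsup R_n(\kappa)<\beta$.* Otherwise, pass to a subsequence with $R_n(\kappa)\ge\beta-o(1)$ and $R_n\to R\ge\beta$. If $R=\beta$, let $u_n$ attain $R_n(\kappa)$. If $R>\beta$, let $u_n$ attain $R_n$. In the latter case $u_n<1/2$ eventually, because $\rho=\psi$ on $[1/2,1]$ and $M_n\le\beta+o(1)$.

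In both cases $\rho(u_n)-f_n(u_n)\to R$, and we may assume $u_n\to u\le\kappa$. Step 1 and (2) imply $u>0$, so Lemma 4 gives $\beta\le\rho(u)-q(u)$.

If $u\le1/2$, this contradicts $\beta>\beta_G$ (or $\beta>3/4$, for arbitrary $G_n$). If $\gamma=0$, it contradicts $q(u)=\infty$. In the remaining case, $\gamma>0$ and $1/2<u\le\kappa<1-a$, so (9) gives the contradiction

$$\beta\le1-(1-u)^2(1+2/\gamma)<1-a^2(1+2/\gamma)=\beta.\qquad∎$$

### 5.4 Proof of Lemma 3

*Bounded support.* Here $\beta<3/4$, so some $u\in(0,1/2)$ has $\psi(u)<\beta<\rho(u)$. Choose $\sigma_n$ so that $\operatorname{ess\,sup}|\mu|=ub$. Then $M_n\le\psi(u)$. Also $f_n(v)\to0$ for $v<u$, so $\liminf R_n\ge\rho(u)$.

For unbounded support, $\beta$ is smaller than the second or third term in (3).

*The third term exceeds $\beta$.* Then $\beta<1/2$ and $\omega>(1-\beta)/(1/2-\beta)$. For some $\eta\in(0,1/2-\beta)$, there are $x_k\to\infty$ with

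$$\frac{Q(x_k)}{-\log S(\theta/x_k)}\ge\frac{1-\beta+\eta}{1/2-\beta-\eta}.$$

Choose $n=n_k$ with $Q(x_k)/L\to1-\beta+\eta$, and put $\sigma_n=1/x_k$. Then $\liminf D_n\ge\beta+\eta$. Also $f_n(1/b)\to1-\beta+\eta$, so $\limsup M_n\le\max\{0,\beta-\eta\}<\beta$.

*The second term exceeds $\beta$.* Choose $u\in(0,1/2]$ and $q_0$ with $q(u)<q_0<\rho(u)-\beta$. By the definition of $q(u)$, there are $x_k\to\infty$ with

$$\frac{Q(tx_k)}{Q(x_k)}\ge1+\frac{\rho(tu)-\rho(u)}{q_0}\qquad(t\ge1+1/k). \tag{10}$$

As $z\uparrow u$, the ratio $\{\rho(tz)-\rho(z)\}/\{\rho(tu)-\rho(u)\}$ tends to 1 uniformly in $t>1$. Near $t=1$ this holds because $\rho'$ is continuous and positive at $u$, and elsewhere the denominator is bounded below. We can therefore fix $z\in(0,u)$ and $\varepsilon>0$ such that $q_1=\rho(z)-\beta$ is positive and

$$\frac{q_1}{q_0}\{\rho(tu)-\rho(u)\}\ge(1+\varepsilon)\{\rho(tz)-\rho(z)\}\qquad(t\ge1).$$

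Put $Q_k(v)=Q(vx_k/z)$ and $\ell_k=Q(x_k)/q_1$. By (10) and the monotonicity of $Q$, uniformly in $v\ge z$,

$$\psi(v)-\frac{Q_k(v)}{\ell_k}\le\beta-\Big[\rho(v)-\psi(v)+\varepsilon\{\rho(v)-\rho(z)\}\Big]+o(1).$$

Because $z<1/2$, the bracket is positive and continuous on $[z,1]$. Choose $\eta\in(0,\beta)$ so that $3\eta$ is at most its minimum there. Since $\rho-\psi$ is nonincreasing, for large $k$ we have

$$\psi-Q_k/\ell_k\le\beta-2\eta\ \text{ on }[z,1],\qquad \rho-\psi\ge3\eta\ \text{ on }[0,z]. \tag{11}$$

We have no lower bound on $Q_k$ below $z$, so we adjust the sample size. Define $v_0>0$ by $\psi(v_0)=\beta-\eta$, and let

$$L_k=\min_{v_0<v\le1}\frac{Q_k(v)}{\psi(v)-\beta+\eta}\ \ge\ Q_k(v_0)\longrightarrow\infty.$$

For large $k$ the minimum is attained, by lower semicontinuity, at some $v_k$. Then $\psi-Q_k/L_k\le\beta-\eta$ on $[0,1]$, with equality at $v_k$.

If $v_k\le z$, then (11) gives $\rho(v_k)-Q_k(v_k)/L_k\ge\beta+2\eta$.

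If $v_k>z$, then (11) gives $Q_k(v_k)/\ell_k\ge Q_k(v_k)/L_k+\eta$. As $0<Q_k(v_k)/L_k\le1$, this implies $L_k\ge(1+\eta)\ell_k$. Hence

$$\rho(z)-\frac{Q_k(z)}{L_k}\ge\rho(z)-\frac{q_1}{1+\eta}=\beta+\frac{q_1\eta}{1+\eta}.$$

Finally, take $n=\lceil e^{L_k}\rceil$ and $\sigma_n=zb/x_k$, along a subsequence on which $n$ increases. Then $f_n=(1+o(1))Q_k/L_k$. Therefore $\limsup M_n\le\beta-\eta$ and $\liminf R_n>\beta$. ∎

### 5.5 Proofs of Corollaries 1 and 2

*Corollary 1(a).* By (9),

$$\rho(u)-q(u)\le\tfrac12+u^2(1-2/\gamma)\qquad(0<u\le\tfrac12), \tag{12}$$

with equality at $u=1/2$. The third term in (3) is at most $1/2$, which gives the formula. If $G$ is unbounded with all moments finite, then $Q(x)/\log x\to\infty$, while $S(\theta/x)\ge x^{-2}E[\theta^2\wedge1]$ for $x\ge1$. So $\omega=\infty$ and $\beta_G\ge1/2$.

*(b)* For $g\ge0$ and $1\le t\le2$,

$$t^g-1\ge g\log t\ge g(t-1)(3-t)/2, \tag{13}$$

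and the outer terms agree to first order at $t=1$. If $Q$ is regularly varying with index $g$, then $Q(tx)/Q(x)\to t^g$ uniformly on $[1,2]$, since the functions are monotone and the limit is continuous. Thus $\gamma=g$.

Suppose $Q$ is not slowly varying. Then, for some $\delta>0$, there are arbitrarily large $y$ with $Q(ey)\ge e^{3\delta}Q(y)$. Let $x$ minimize the lower semicontinuous function $Q(x)x^{-\delta}$ on $[y,e^2y]$. Every point of $[ey,e^2y]$ gives a larger value than $y$ does, so $x<ey$. Hence $Q(tx)\ge t^\delta Q(x)$ for $1\le t\le2$, and (13) gives $\gamma\ge\delta$.

*(c)* Here $\gamma=0$, so $q\equiv\infty$. Integrating the tail gives $E[(\theta/x)^2\wedge1]=x^{-\min\{\nu,2\}+o(1)}$. The truncated mean $|E[\theta/x;|\theta|<x]|$ is asymptotic to $|E\theta|/x$ when $k=1$. When $k=2$ it is at most $x^{-\nu+o(1)}$. For $\nu\le1$ this follows by direct integration, and for $\nu>1$ from $E[\theta;|\theta|<x]=-E[\theta;|\theta|\ge x]$. Thus $\omega=\max\{1,\nu/k\}$, and (3) gives the result. ∎

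*Corollary 2.* By (2), $R_n\to\beta^*$. By Proposition 1(a), it suffices to show that $M_n\to\beta^*$. Otherwise, along a subsequence, $M_n$ has a smaller limit and the maximizers in $R_n$ converge to some $u$. Then $\rho(u)>\psi(u)$, so $u<1/2$, and $u>0$ by (2). Lemma 4 and (12) give

$$\tfrac12<\beta^*\le\tfrac12+u^2(1-2/\gamma).$$

This forces $\gamma>2$ and $\beta^*<3/4-1/(2\gamma)$, a contradiction. ∎

### 5.6 Proof of Theorem 2

If $\beta>\beta_G$ and $Q$ is slowly varying, then $a=0$ and the right side of (4) equals 1. Along subsequences with $\Lambda_n\to\infty$, both powers tend to 1. This proves sufficiency.

Theorem 1 shows that $\beta>\beta_G$ is necessary. By Corollary 1(b), it remains to find a better test when $\gamma>0$. Take $\pi_n=n^{-\beta}$. We first construct scales such that, for some $\delta>0$,

$$\Lambda_n=1,\qquad n\pi_nP\big(|\mu|\ge(1-\delta)b\big)\to0. \tag{14}$$

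For bounded $G$, choose $\delta$ with $4\delta^2<1-\beta$ and start from the scale with $\operatorname{ess\,sup}|\mu|=(1-2\delta)b$.

For unbounded $G$, fix $0<g<\gamma$. There are $x_k\to\infty$ with $Q(tx_k)/Q(x_k)\ge1+g(t-1)/2$ for $1+1/k\le t\le2$. Choose $\delta<1/4$ so small that $q_0=1-\beta-5\delta^2$ satisfies $q_0(1+g\delta/2)>1-\beta$. Take $n=n_k$ with $Q(x_k)/L\to q_0$, and start from $\sigma_n=(1-2\delta)b/x_k$. Then

$$\liminf M_n\ge\psi(1-2\delta)-q_0=\beta+\delta^2,\qquad\liminf f_n(1-\delta)\ge q_0(1+g\delta/2)>1-\beta.$$

In both cases $\Lambda_n\to\infty$ and the second condition in (14) holds. Now $\Lambda_n$ is continuous in $\sigma_n$ and tends to $2n\pi_n\bar\Phi(c)=o(1)$ as $\sigma_n\downarrow0$. Decreasing $\sigma_n$ until $\Lambda_n=1$ therefore gives (14).

Let $N$ count the $i$ with $|X_i|>c$, and let $N'$ count those with $c-1/c<|X_i|\le c$. For $|\mu|<(1-\delta)b$, $x\in[c-1/c,c]$ and large $n$, we have $\delta c/2\le r(x\pm\mu)\le3c$. Hence

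$$e^{\delta/2}\le\frac{P(|\mu+Z|>c-1/c\mid\mu)}{P(|\mu+Z|>c\mid\mu)}\le e^3 .$$

By (14), along a subsequence, the expected non-null contribution to $N'$ tends to some $\Lambda'\in(0,\infty)$. So $(N,N')$ converges in total variation to a pair of independent Poisson variables. Their means are $(\tau,\tau')$ under the null, where $\tau'=(e-1)\tau$, and $(\tau+1,\tau'+\Lambda')$ under the alternative.

The limiting likelihood ratio is proportional to $(1+1/\tau)^N(1+\Lambda'/\tau')^{N'}$. For large $j$ it is greater at $(0,j)$, where the max test accepts, than at $(1,0)$, where the max test rejects. By the necessity part of the Neyman–Pearson lemma, some level-$\alpha$ test has strictly greater power in the limit experiment. Multiplying its rejection probability by a constant slightly less than 1 makes it valid for all large $n$ and preserves the strict advantage. ∎

### 5.7 Proof of Theorem 3

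Part (a) is Proposition 1(c).

For (b), suppose the combined test is not consistent. By Proposition 1, there is a subsequence on which $\max\{M_n,D_n\}\le\beta+o(1)$, and hence $R_n\to\beta^*$. As in the proof of Corollary 2, we may assume that the maximizers $u_n$ in $R_n$ converge to some $u\in(0,1/2)$. Lemma 4 and (12) give

$$\beta^*\le\tfrac12+u^2(1-2/\gamma).$$

This is impossible if $\gamma=0$. In the remaining case, $\beta^*\le1/2$ and $Q(x)/\log x\to\infty$. Since $Q(u_nb/\sigma_n)=Lf_n(u_n)\le L$, we get $\sigma_n\ge n^{-o(1)}$. Therefore

$$S(\mu)\ge(\sigma_n^2\wedge1)E[\theta^2\wedge1]\ge n^{-o(1)},$$

so $D_n\to1/2\ge\beta^*>\beta$, a contradiction. For symmetric $G$, the proof of Proposition 1(c) shows that the mean test is not needed. ∎
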